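\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Ha}{\mathbb{H}^n}

\begin{document}

\title{\bf A Short Proof of the Sharp Sobolev Inequality\\ on Compact CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \((M,\theta)\) be a compact strictly pseudoconvex CR manifold of hypersurface type and dimension \(2n+1\), \(n\ge1\), and let \(Q^*=2+2/n\). We give a short proof of the inequality
\[
\|u\|_{L^{Q^*}(M)}^2\le K(n)^2\|\nabla_bu\|_{L^2(M)}^2+A\|u\|_{L^2(M)}^2,\qquad u\in S^{1,2}(M),
\]
due to Tang and Zhang, in which \(K(n)\) is the best Sobolev constant of the Heisenberg group. The proof combines a contact change of coordinates with the second variation of a subcritical minimizer. It uses no blow-up analysis, no regularity theory and no information about extremal functions.
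\end{abstract}

{\noindent\small\bf Key words:} Sharp Sobolev inequality, CR manifolds, contact transformations, second variation.

{\noindent\small\bf Mathematics Subject Classification (2020)}\quad 32V20, 35H20, 46E35

\section{Introduction}

The best constant \(S_N\) in the inequality \(\|u\|_{L^{2^*}}\le S_N\|\nabla u\|_{L^2}\) on \(\mathbb R^N\), where \(N\ge3\) and \(2^*=2N/(N-2)\), was computed by Aubin \cite{A1976} and Talenti \cite{T1976}. Aubin asked whether the same constant serves on every compact Riemannian manifold \((M,g)\) once a lower-order term is allowed:
\[
\|u\|_{L^{2^*}(M)}^2\le S_N^2\|\nabla_gu\|_{L^2(M)}^2+A\|u\|_{L^2(M)}^2 .
\]
Hebey and Vaugon \cite{HV1996} showed by blow-up analysis that it does. Li and Ricciardi \cite{LR2003} later refined the lower-order term. For the surrounding theory we refer to \cite{DH2002}.

In CR geometry the model space is the Heisenberg group \(\Ha\), with homogeneous dimension \(Q=2n+2\) and critical exponent \(Q^*=2Q/(Q-2)=2+2/n\). The inequality of Folland and Stein \cite{FS1974} reads
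\begin{equation}\label{eqFS}
\|w\|_{L^{Q^*}(\Ha)}^2\le K(n)^2\int_{\Ha}|\nabla_{\mathbb H}w|^2\,dv_0,\qquad w\in C_c^\infty(\Ha),
\end{equation}
where \(K(n)\) denotes the smallest admissible constant. Jerison and Lee \cite{JL1988} found its value, and Frank and Lieb \cite{FL2012} gave another proof. On compact CR manifolds, Shi obtained the corresponding inequality with leading coefficient \(K(n)^2+\varepsilon\); see the account in \cite[Section~1]{TZ2026}. Tang and Zhang \cite{TZ2026} recently removed the \(\varepsilon\), and the purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}\label{Mainthm}
Let \(n\ge1\), and let \((M,\theta)\) be a smooth compact strictly pseudoconvex CR manifold of hypersurface type and dimension \(2n+1\). There is a constant \(A=A(M,\theta)>0\) such that every \(u\in S^{1,2}(M)\) satisfies
\[
\|u\|_{L^{Q^*}(M)}^2\le K(n)^2\|\nabla_bu\|_{L^2(M)}^2+A\|u\|_{L^2(M)}^2 .
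\]
\end{thm}

The proof in \cite{TZ2026}, the only earlier one we know of, follows the scheme of \cite{LR2003}. It constructs critical minimizers, identifies their blow-up limit through the classification of extremals, and bounds them pointwise by means of heat kernel estimates, a Green function and Moser iteration. It then compares with \eqref{eqFS} in the normal coordinates of \cite{JL1989}. These coordinates do not preserve the contact distribution, so a derivative in the Reeb direction appears and has to be controlled by second-order subelliptic estimates.

We keep from \cite{LR2003,TZ2026} the idea of comparing with the model inequality up to a quadratic error. The rest is replaced by two observations. First, the comparison can be made by a contact transformation. No Reeb derivative then appears, and the error is \(\int|\xi-q|^2|\nabla_bu|^2\), where the center \(q\) is at our disposal. Second, if \(u\) minimizes a subcritical Sobolev quotient and \(q\) is the barycenter of \(|u|^p\), then the second variation bounds this error by \(C\int u^2\). The constant \(C\) depends neither on \(p\) nor on the lower-order coefficient in the quotient, so the error is absorbed by choosing that coefficient large.

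The tools have precedents. Testing a second variation with coordinate functions, after a centering in the manner of Hersch \cite{H1970}, is the method of Frank and Lieb \cite{FL2012} on the CR sphere. Hang and Wang \cite{HW2022} applied it there to subcritical minimizers. Second moments also control localization errors in the work of Frank, Jin, Wang and Xiong \cite{FJWX2026} on the round sphere, where they are estimated through the quantitative stability of the Sobolev inequality. The action of contact flows on CR structures is familiar from deformation theory \cite{CL1990,BD2010}, and we prove the small piece of it that we need. The final patching is the usual partition of unity argument, as in \cite{A1976}.

Section~\ref{secprelim} fixes notation and states the results that we quote. Section~\ref{seclocal} contains the change of coordinates and the resulting weighted inequality. Section~\ref{secvariation} estimates the weighted term for minimizers, and Section~\ref{secproof} completes the proof.

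\section{Preliminaries}\label{secprelim}

Functions are real-valued unless they are visibly complex. Greek indices run from \(1\) to \(n\), and repeated indices are summed.

The CR structure is a complex subbundle \(T_{1,0}\subset\mathbb CTM\) of rank \(n\) with
\[
T_{1,0}\oplus\overline{T_{1,0}}=\mathbb C\otimes\ker\theta,\qquad [T_{1,0},T_{1,0}]\subset T_{1,0}.
\]
The second condition implies that \(d\theta\) vanishes on \(T_{1,0}\times T_{1,0}\). The sign of \(\theta\) is such that the Hermitian form \(\frac1{2i}d\theta(W,\overline{W'})\) on \(T_{1,0}\) is positive definite. If \(\{e_\alpha\}\) is a local orthonormal frame for this form, then
\[
|\nabla_bu|^2=\sum_\alpha|e_\alpha u|^2,\qquad dv_\theta=\theta\wedge(d\theta)^n .
\]
This agrees with \cite{TZ2026}. Any other normalization gives an equivalent theorem, provided it is used on both \(M\) and \(\Ha\). The space \(S^{1,2}(M)\) is the completion of \(C^\infty(M)\) in the norm \((\|\nabla_bu\|_{L^2}^2+\|u\|_{L^2}^2)^{1/2}\). For open \(\Omega\subset M\), the closure of \(C_c^\infty(\Omega)\) in this space is denoted by \(S_0^{1,2}(\Omega)\).

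On \(\Ha=\mathbb C^n\times\mathbb R\), with product \((z,t)\circ(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\overline{z'})\), we write \(\partial_\alpha=\partial/\partial z^\alpha\) and use the left-invariant objects
\[
T=\partial_t,\qquad Z_\alpha=\partial_\alpha+i\bar z^\alpha T,\qquad Z_{\bar\alpha}=\overline{Z_\alpha},\qquad
\Theta=dt+iz^\alpha d\bar z^\alpha-i\bar z^\alpha dz^\alpha .
\]
The frame \(\{Z_\alpha,Z_{\bar\alpha},T\}\) is dual to \(\{dz^\alpha,d\bar z^\alpha,\Theta\}\), and \(d\Theta=2i\,dz^\alpha\wedge d\bar z^\alpha\). Thus \(|\nabla_{\mathbb H}w|^2=\sum_\alpha|Z_\alpha w|^2\) and \(dv_0=\Theta\wedge(d\Theta)^n\). For \(\xi\in\Ha=\mathbb R^{2n+1}\), the symbol \(|\xi|\) always means the \emph{Euclidean} norm.

Besides \eqref{eqFS}, for which the value of \(K(n)\) is not needed, we quote two classical results.
\begin{itemize}
\item[(D)] \emph{Darboux's theorem} \cite[Theorem~2.5.1]{G2008}. Each point of \(M\) is the origin of a chart with values in \(\Ha\) in which \(\theta=\Theta\).
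\item[(E)] \emph{The embedding theorem} \cite[Section~5]{JL1987}. The inclusion \(S^{1,2}(M)\subset L^p(M)\) is continuous for \(p=Q^*\) and compact for \(2\le p<Q^*\).
\end{itemize}

\section{A weighted local inequality}\label{seclocal}

Fix a point of \(M\), a chart as in (D) centered there, and a smooth orthonormal frame \(\{e_\alpha\}\) on the chart. We denote the coordinates by \(\xi\) and put \(\Omega=\{|\xi|<r\}\). The radius \(r\) will be small; in particular, \(\overline\Omega\) lies in the chart and \(\int_\Omega dv_\theta\le1\).

We first construct contact coordinates whose complex components are CR functions up to a quadratic error at a prescribed point.

\begin{lemma}\label{lemcoord}
There is a constant \(C\) such that the following holds if \(r\) is small enough. For each \(q\in\Omega\) there are a smooth embedding \(\Psi=(\zeta^1,\dots,\zeta^n,\tau):\Omega\to\Ha\) and a smooth function \(\kappa\) with \(\Psi^*\Theta=e^\kappa\theta\) and
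\begin{equation}\label{eqcoord}
|\kappa|\le C|\xi-q|^2,\qquad |\nabla_b\kappa|\le C|\xi-q|,\qquad |e_\alpha\bar\zeta^\beta|\le C|\xi-q|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an affine change of coordinates.}
Let \(\Lambda_q\) be the real-linear map of \(\mathbb C^n\) whose complexification sends \(\partial_\alpha\) to \(e_\alpha(q)\) with its \(\partial_t\)-component deleted. We have \(d\Theta(e_\alpha,e_\beta)=0\) and \(d\Theta(e_\alpha,\bar e_\beta)=2i\delta_{\alpha\beta}\), so \(\Lambda_q\) preserves the symplectic form \(\omega=2i\,dz^\alpha\wedge d\bar z^\alpha\). Being linear, it also preserves \(\Theta-dt=\frac12\omega(z,\cdot)\). Hence
\[
L_q(z,t)=q\circ(\Lambda_qz,t)
\]
is an invertible affine map that preserves \(\Theta\) and sends \(0\) to \(q\). It sends \(Z_\alpha|_0\) to \(e_\alpha(q)\), since a horizontal vector is determined by its projection to \(\mathbb C^n\).

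From now on we work in the coordinates \(\eta=(z,t)=L_q^{-1}(\xi)\). In these coordinates \(\theta=\Theta\), and \(T_{1,0}\) is spanned at \(\eta=0\) by the \(Z_\alpha\). Everything below depends smoothly on \((q,\eta)\), with \(q\) in a fixed compact neighborhood of the origin. All radii and constants are therefore uniform in \(q\). We write \(O(|\eta|^k)\) for a smooth function of \((q,\eta)\) vanishing to order at least \(k\) at \(\eta=0\); its first derivatives in \(\eta\) are then \(O(|\eta|^{k-1})\).

\smallskip
\emph{Step 2: the linear part of the CR structure.}
Near \(\eta=0\), the bundle \(T_{1,0}\) has a frame
\[
W_\alpha=Z_\alpha+m_{\alpha\beta}Z_{\bar\beta},\qquad m_{\alpha\beta}(0)=0 .
\]
Since \([Z_\alpha,Z_{\bar\beta}]=-2i\delta_{\alpha\beta}T\) and \([Z_\alpha,Z_\beta]=0\),
\[
[W_\alpha,W_\beta]=(W_\alpha m_{\beta\gamma}-W_\beta m_{\alpha\gamma})Z_{\bar\gamma}+2i(m_{\alpha\beta}-m_{\beta\alpha})T .
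\]
This is a section of \(T_{1,0}\) with no \(Z_\gamma\)-components, so it vanishes. Therefore \(m_{\alpha\beta}=m_{\beta\alpha}\) and \(\partial_\alpha m_{\beta\gamma}(0)=\partial_\beta m_{\alpha\gamma}(0)\). In the Taylor expansion
\[
m_{\alpha\beta}=a_{\alpha\beta\gamma}z^\gamma+b_{\alpha\beta\gamma}\bar z^\gamma+c_{\alpha\beta}t+O(|\eta|^2),
\]
all coefficients are thus symmetric in \(\alpha,\beta\), and \(a_{\alpha\beta\gamma}\) is totally symmetric. Define the real homogeneous cubic polynomial
\[
f=-2i(P-\bar P),\qquad
P=z^\alpha z^\beta\Big(\tfrac16a_{\alpha\beta\gamma}z^\gamma+\tfrac12b_{\alpha\beta\gamma}\bar z^\gamma+\tfrac12c_{\alpha\beta}t\Big).
\]
Each monomial of \(\bar P\) has degree at most one in \(z\), so \(\partial_\alpha\partial_\beta\bar P=0\). Consequently
\begin{equation}\label{eqhess}
\tfrac i2\,\partial_\alpha\partial_\beta f=\partial_\alpha\partial_\beta P=m_{\alpha\beta}+O(|\eta|^2).
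\end{equation}

\emph{Step 3: a contact flow removes the linear part.}
Consider the real vector field
\[
V=fT+\tfrac i2(Z_{\bar\beta}f)Z_\beta-\tfrac i2(Z_\beta f)Z_{\bar\beta}.
\]
It satisfies \(\Theta(V)=f\) and \(d\Theta(V,\cdot)=-df+(Tf)\Theta\). By Cartan's formula, \(\mathcal L_V\Theta=(Tf)\Theta\). Since \(V=O(|\eta|^2)\), its flow \(F_s\) is defined for \(0\le s\le1\) on a fixed ball around \(0\), and \(F_s(\eta)=\eta+O(|\eta|^2)\). The embedding \(\Psi=F_1\) therefore satisfies
\[
\Psi(\eta)=\eta+V(\eta)+O(|\eta|^3),\qquad
\Psi^*\Theta=e^\kappa\Theta,\qquad \kappa=\int_0^1(Tf)\circ F_s\,ds=O(|\eta|^2).
\]
In particular, \(\bar\zeta^\beta=\bar z^\beta-\frac i2\partial_\beta f+O(|\eta|^3)\). Using \(W_\alpha\bar z^\beta=m_{\alpha\beta}\), \(W_\alpha=\partial_\alpha+O(|\eta|)\) and \eqref{eqhess}, we get
\[
W_\alpha\bar\zeta^\beta=m_{\alpha\beta}-\tfrac i2\,\partial_\alpha\partial_\beta f+O(|\eta|^2)=O(|\eta|^2).
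\]
The \(e_\alpha\) are combinations of the \(W_\alpha\) with bounded coefficients, and \(|\eta|\le C|\xi-q|\). Hence, for small \(r\) and all \(q\in\Omega\), the map \(\Psi\) is defined on all of \(\Omega\) and \eqref{eqcoord} holds.
\end{proof}

\begin{proposition}\label{propweighted}
If \(r\) is small enough, there is \(C_0>0\) such that, for all \(q\in\Omega\) and all \(u\in S_0^{1,2}(\Omega)\),
\begin{equation}\label{eqweighted}
K(n)^{-2}\|u\|_{L^{Q^*}}^2\le\int_\Omega\Big[\big(1+C_0|\xi-q|^2\big)|\nabla_bu|^2+C_0u^2\Big]\,dv_\theta .
\end{equation}
\end{proposition}

\begin{proof}
By density and (E), we may take \(u\in C_c^\infty(\Omega)\). Put \(\sigma=|\xi-q|\le2r\), and let \(\Psi\) and \(\kappa\) be given by Lemma~\ref{lemcoord}. Define \(w\in C_c^\infty(\Ha)\) by \(w\circ\Psi=e^{-n\kappa/2}u\), with \(w=0\) outside \(\Psi(\Omega)\). Since \(\Psi^*dv_0=e^{(n+1)\kappa}dv_\theta\) and \(nQ^*/2=n+1\), we have \(\|w\|_{L^{Q^*}(\Ha)}=\|u\|_{L^{Q^*}}\).

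The map \(\Psi\) preserves horizontal vectors, so
\[
\Psi_*e_\alpha=D_{\alpha\beta}Z_\beta+B_{\alpha\beta}Z_{\bar\beta},\qquad
D_{\alpha\beta}=e_\alpha\zeta^\beta,\quad B_{\alpha\beta}=e_\alpha\bar\zeta^\beta .
\]
On horizontal vectors \(\Psi^*d\Theta=e^\kappa d\theta\). Evaluating this on \((e_\alpha,\bar e_\gamma)\) gives \(DD^*-BB^*=e^\kappa I\). Hence every singular value of \(D\) is at least \(e^{\kappa/2}\). Let \(y\in\mathbb C^n\) have components \((Z_\beta w)\circ\Psi\). By \eqref{eqcoord},
\[
|\nabla_b(w\circ\Psi)|=|Dy+B\bar y|\ge\big(e^{\kappa/2}-\|B\|\big)|y|\ge(1-C\sigma^2)\,|\nabla_{\mathbb H}w|\circ\Psi .
\]
The product rule and \eqref{eqcoord} also give
\[
|\nabla_b(w\circ\Psi)|\le(1+C\sigma^2)|\nabla_bu|+C\sigma|u| .
\]
Take \(r\) so small that \(1-C\sigma^2\ge\frac12\). Squaring and using \(2\sigma|u||\nabla_bu|\le\sigma^2|\nabla_bu|^2+u^2\), we obtain
\[
e^{(n+1)\kappa}\,|\nabla_{\mathbb H}w|^2\circ\Psi\le(1+C_0\sigma^2)|\nabla_bu|^2+C_0u^2 .
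\]
Integrating over \(\Omega\) and applying \eqref{eqFS} to \(w\) proves \eqref{eqweighted}.
\end{proof}

\section{A second variation estimate}\label{secvariation}

Fix \(\Omega\) as in Proposition~\ref{propweighted}. Integrals in this section are over \(\Omega\) with respect to \(dv_\theta\). For \(\ell>0\) and \(2+\frac1n\le p<Q^*\), set
\[
E_\ell(u)=\int\big(|\nabla_bu|^2+\ell u^2\big),\qquad
\lambda_{\ell,p}=\inf\big\{E_\ell(u):u\in S_0^{1,2}(\Omega),\ \|u\|_{L^p}=1\big\},
\]
and write \(E_\ell(\cdot,\cdot)\) for the associated bilinear form. By weak lower semicontinuity and the compactness in (E), the infimum is attained. Every minimizer \(u\) satisfies
\begin{equation}\label{eqEL}
E_\ell(u,\psi)=\lambda_{\ell,p}\int|u|^{p-2}u\,\psi,\qquad\psi\in S_0^{1,2}(\Omega).
\end{equation}

\begin{lemma}\label{lemvariation}
Let \(u\) be a minimizer, and let \(\varphi\in C^\infty(\overline\Omega)\) satisfy \(\int\varphi|u|^p=0\). Then
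\[
\int\varphi^2|\nabla_bu|^2\le(2n+4)\int u^2|\nabla_b\varphi|^2 .
\]
\end{lemma}

\begin{proof}
Put \(X=\lambda_{\ell,p}\int\varphi^2|u|^p\) and \(Y=\int u^2|\nabla_b\varphi|^2\). Multiplication by \(\varphi\) preserves \(S_0^{1,2}(\Omega)\), and
\[
|\nabla_b(\varphi u)|^2=\langle\nabla_bu,\nabla_b(\varphi^2u)\rangle+u^2|\nabla_b\varphi|^2 .
\]
Taking \(\psi=\varphi^2u\) in \eqref{eqEL} therefore gives
\begin{equation}\label{eqfirst}
E_\ell(\varphi u)=X+Y .
\end{equation}
Taking \(\psi=\varphi u\) gives \(E_\ell(u,\varphi u)=0\). Since \(\varphi\) is bounded and \(\int\varphi|u|^p=0\), minimality yields, as \(s\to0\),
\[
\begin{aligned}
\lambda_{\ell,p}+s^2E_\ell(\varphi u)=E_\ell(u+s\varphi u)
&\ge\lambda_{\ell,p}\Big(\int(1+s\varphi)^p|u|^p\Big)^{2/p}\\
&=\lambda_{\ell,p}+(p-1)s^2X+O(|s|^3).
\end{aligned}
\]
Thus \(E_\ell(\varphi u)\ge(p-1)X\). Together with \eqref{eqfirst}, this gives \(X\le Y/(p-2)\le nY\), and so \(E_\ell(\varphi u)\le(n+1)Y\). Finally, \(\varphi\nabla_bu=\nabla_b(\varphi u)-u\nabla_b\varphi\), whence
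\[
\int\varphi^2|\nabla_bu|^2\le2E_\ell(\varphi u)+2Y\le(2n+4)Y .\qedhere
\]
\end{proof}

\begin{corollary}\label{corbary}
There is a constant \(C_1\), independent of \(\ell\) and \(p\), such that for every minimizer \(u\) there is \(q\in\Omega\) with
\[
\int|\xi-q|^2|\nabla_bu|^2\le C_1\int u^2 .
\]
\end{corollary}

\begin{proof}
Let \(q=\int\xi\,|u|^p\). This point lies in \(\Omega\), because \(\Omega\) is a Euclidean ball and \(\int|u|^p=1\). Apply Lemma~\ref{lemvariation} to the \(2n+1\) real coordinate functions \(\varphi=\xi^j-q^j\) and add the results. The claim follows with \(C_1=(2n+4)\max_{\overline\Omega}\sum_j|\nabla_b\xi^j|^2\).
\end{proof}

\section{The proof of Theorem~\ref{Mainthm}}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{Mainthm}]
Let \(\Omega\), \(C_0\) and \(C_1\) be as above, and choose
\[
\ell=C_0(1+C_1).
\]
For \(2+\frac1n\le p<Q^*\), let \(u\) be a minimizer for \(\lambda_{\ell,p}\), and let \(q\) be the point given by Corollary~\ref{corbary}. Since \(\Omega\) has volume at most one, H\"older's inequality gives \(1=\|u\|_{L^p}\le\|u\|_{L^{Q^*}}\). By Proposition~\ref{propweighted} with this \(q\),
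\[
K(n)^{-2}\le K(n)^{-2}\|u\|_{L^{Q^*}}^2
\le\|\nabla_bu\|_{L^2}^2+C_0(1+C_1)\|u\|_{L^2}^2=\lambda_{\ell,p}.
\]
Hence \(\|v\|_{L^p}^2\le K(n)^2E_\ell(v)\) for all \(v\in C_c^\infty(\Omega)\). As \(\ell\) does not depend on \(p\), we may let \(p\uparrow Q^*\) and conclude that
\begin{equation}\label{eqlocal}
\|v\|_{L^{Q^*}}^2\le K(n)^2\big(\|\nabla_bv\|_{L^2}^2+\ell\|v\|_{L^2}^2\big),\qquad v\in C_c^\infty(\Omega).
\end{equation}

Cover \(M\) by finitely many such sets \(\Omega_j\), and let \(\ell\) now be the largest of the corresponding constants. Choose \(\psi_j\in C_c^\infty(\Omega_j)\) with no common zero, and put \(\chi_j=\psi_j/(\sum_k\psi_k^2)^{1/2}\). Then \(\sum_j\chi_j^2=1\) and \(\sum_j\chi_j\nabla_b\chi_j=0\). For \(u\in C^\infty(M)\), it follows that
\[
\sum_j|\nabla_b(\chi_ju)|^2=|\nabla_bu|^2+u^2\sum_j|\nabla_b\chi_j|^2 .
\]
The triangle inequality in \(L^{Q^*/2}(M)\) and \eqref{eqlocal} give
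\[
\|u\|_{L^{Q^*}(M)}^2=\Big\|\sum_j(\chi_ju)^2\Big\|_{L^{Q^*/2}(M)}
\le\sum_j\|\chi_ju\|_{L^{Q^*}(M)}^2
\le K(n)^2\|\nabla_bu\|_{L^2(M)}^2+A\|u\|_{L^2(M)}^2,
\]
where
\[
A=K(n)^2\Big(\ell+\max_M\sum_j|\nabla_b\chi_j|^2\Big).
\]
By density, the inequality holds for all \(u\in S^{1,2}(M)\).
\end{proof}

\end{document}
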